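\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Prim}{\mathcal{P}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Jn}{\mathcal{J}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\begin{document}

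\title{Vanishing Orders of Orthogonal Modular Forms\\ along Heegner Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the largest order of vanishing, per unit of weight, of a modular form for an even lattice of signature $(n,2)$ along a Heegner divisor.
We prove that the lower bound obtained by counting Taylor coefficients is essentially sharp. The result is uniform in the lattice and in the divisor, provided that the discriminant group has at most $n/2-8$ generators.
We find that the maximal order is $\sqrt{n/(4\pi e)}-1+o(1)$ for the root divisor of an even unimodular lattice, and that it has order of magnitude $h^{1/38}$ for the nodal divisor in the moduli space of K3 surfaces of degree $2h$.
We also show that, in the unimodular case, no Borcherds product achieves more than $1/5$ when $n$ is large.
\end{abstract}


\section{Introduction}
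\noindent
A basic question about a ring of modular forms is how strongly a non-zero form of given weight can vanish along a distinguished divisor. For $\mathrm{SL}(2,\Z)$ it is answered by the valence formula. In higher dimension it asks where a ray leaves the cone of effective divisors, and it is known as the slope problem \cite{HM,CFM}. Forms with large vanishing order can be produced by comparing the dimension of the space of forms with the number of Taylor coefficients to be killed, a method going back to Tai \cite{Ta}. The difficulty is to decide whether one can do substantially better. For the boundary of the moduli space of curves of genus $g$, Bakker and Grushevsky have recently shown that the slope has order $(\log g)^{-2}$, and they also study the moduli space of abelian varieties \cite{BG}.

For the modular variety of a lattice of signature $(n,2)$, the distinguished divisors are the Heegner divisors. Let $\tau(H)$ be the supremum of the ratio of vanishing order to weight along a Heegner divisor $H$, and let $d(H)$ be the degree of $H$ relative to that of the whole variety. The degree is given by a Fourier coefficient of an Eisenstein series \cite{Br,Ku}. Counting Taylor coefficients along Heegner divisors is a key step in the work of Gritsenko, Hulek and Sankaran \cite{GHS1} and of Ma \cite{Ma} on the Kodaira dimension. This count and B\'ezout's theorem give, respectively, the two bounds
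\begin{align}
\left(1+\frac{1}{d(H)}\right)^{1/n}-1\le \tau(H)\le \frac{1}{d(H)}.
\label{eq:known}
\end{align}
We know of no better general upper bound in the literature, and the gap is very wide when $d(H)$ is small. For the roots of an even unimodular lattice, \eqref{eq:known} places $\tau(H)$ between about $n^{1/2}$ and $n^{n/2+o(n)}$. For the nodal divisor in the moduli space of K3 surfaces of degree $2h$, it places $\tau(H)$ between constant multiples of $h^{1/38}$ and $h^{1/2}$.

Here we show that the lower bound is the correct one. If the discriminant group has at most $n/2-8$ generators, then
\begin{align}
1\le d(H)\Big( (1+\tau(H))^n-1\Big)\le Cn^4,
\label{eq:intro}
\end{align}
for every irreducible Heegner divisor, where $C$ is an absolute constant. Since an $n$th root is to be taken, this determines $1+\tau(H)$ up to a factor $1+O(n^{-1}\log n)$. The middle term of \eqref{eq:intro} is the average number of times that a certain tube around $H$ covers the modular variety. A form with large vanishing order must grow, on average, throughout this tube. If the tube covers the variety many times, then its outer shells are equidistributed and such growth is impossible. The equidistribution is deduced from the Siegel--Weil formula in genus two, in the spirit of Rogers' second moment method for random lattices \cite{Ro}.

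In Sect.~\ref{sec:review} we fix our notation for orthogonal modular forms, describe the discs normal to a Heegner divisor and state the Siegel--Weil formula. In Sect.~\ref{sec:count} we compute the mean and bound the variance of the number of branches of $H$ which lie in a given range of distances from a point.

Sect.~\ref{sec:dimension} contains a proof of the known bounds \eqref{eq:known} in our normalisation. In Sect.~\ref{sec:means} we establish two properties of a small power of the Petersson norm. Its averages over shells around $H$ satisfy a monotonicity formula, and it obeys a reverse H\"older inequality whose constant is independent of the lattice and of $n$.

In Sect.~\ref{sec:main} we combine these results to prove \eqref{eq:intro}, which is Theorem~\ref{thm:main}, and we treat the two examples above. Sect.~\ref{sec:Borcherds} is concerned with Borcherds products. For unimodular lattices we show that they miss the maximal vanishing order by a factor at least of order $\sqrt n$. We end with some questions that our method does not answer.


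\section{Review of Orthogonal Modular Varieties}
\label{sec:review}

We write $\ee(x)=e^{2\pi i x}$, and we apply $\ee$ to $p$-adic numbers by means of $\Q_p/\Z_p\subset\Q/\Z$. For odd $n$ the factorial $(n/2)!$ is defined by the gamma function. The letters $c,C$ denote positive absolute constants which may change from line to line. Implied constants are also absolute unless otherwise stated.

\subsection{Lattices and modular forms}
Let $L$ be an even lattice of signature $(n,2)$ with bilinear form $(\, ,\,)$, quadratic form $Q(v)=\frac12(v,v)$ and dual lattice $L^\vee$. Let $\Delta$ be the order of $L^\vee/L$ and let $\ell$ be its minimal number of generators. We assume throughout that
\begin{align}
n\ge 2\ell+16.
\label{eq:hyp}
\end{align}
Then $L$ splits off two copies of the hyperbolic plane $U$ \cite{Ni}. For each prime $p$, the unimodular Jordan component of $L_p=L\otimes\Z_p$ is even and has rank at least $n+2-\ell$. An even unimodular $\Z_p$-lattice of rank at least $3$ splits off $U_p=U\otimes \Z_p$, so that
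\begin{align}
L_p\simeq U_p^{a}\oplus L_p',\qquad a=\left\lfloor \frac{n-\ell}{2}\right\rfloor\ge \left\lfloor \frac n4\right\rfloor+4\ge 8.
\label{eq:split}
\end{align}

Let $V=L\otimes \R$, let $\D^\bullet$ be one of the two components of
\begin{align*}
\{z\in V\otimes\C : (z,z)=0,\ (z,\bar z)<0\},
\end{align*}
and let $\D=\D^\bullet/\C^*$. We identify a point of $\D$ with the negative definite plane spanned by the real and imaginary parts of $z$. Let $G$ be the identity component of $\Or(V)$ and let $\Gamma$ be the subgroup of $G$ which preserves $L$ and acts trivially on $L^\vee/L$. The \emph{modular variety} $X=\Gamma\backslash\D$ has dimension $n$. We denote the invariant probability measure on $X$, and on $\Gamma\backslash G$, by $\mu$.

\begin{definition}
A \emph{modular form} of weight $k$ is a $\Gamma$-invariant holomorphic function $F$ on $\D^\bullet$ which is homogeneous of degree $-k$. Its \emph{Petersson norm} is the function on $X$ given by
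$\|F\|(z)=|F(z)|\,|(z,\bar z)|^{k/2}$.
\end{definition}
\noindent
Modular forms of weight $k$ are the sections of the $k$th power of the Hodge bundle $\lambda$, which has Chern form
$\omega=-\frac{i}{2\pi}\partial\bar\partial\log|(z,\bar z)|$.
Non-zero cusp forms exist, they form an ideal, and their Petersson norms are bounded.

\subsection{Heegner divisors and normal discs}
Fix a primitive vector $v_0$ of $L^\vee$ with $Q(v_0)=m>0$. Let $\Prim$ be the set of vectors in $v_0+L$ which are primitive in $L^\vee$, and define $\Prim_p\subset v_0+L_p$ in the same way. By Eichler's criterion \cite{GHS2}
\begin{align*}
\Orb=\{v\in\Prim : Q(v)=m\}
\end{align*}
is a single $\Gamma$-orbit. The hyperplane sections $\D_v=\{z\in\D:(v,z)=0\}$, for $v\in\Orb$, are the branches of an irreducible \emph{Heegner divisor} $H$ on $X$. Each branch arises from $\epsilon$ vectors of $\Orb$, where $\epsilon=2$ if $2v_0\in L$ and $\epsilon=1$ otherwise.

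\begin{definition}
Let $\ord_H F$ be the order of vanishing of $F$ along $\D_{v_0}$. The \emph{maximal vanishing order} of $H$ is
\begin{align*}
\tau(H)=\sup\left\{\frac{\ord_H F}{k} : F\neq0 \mbox{ a modular form of weight } k>0\right\}.
\end{align*}
\end{definition}

\begin{remark}
Regard $X$ as an orbifold and let $t\ge 0$ be rational. The class $\lambda-tH$ has an effective multiple for $t<\tau(H)$ and none for $t>\tau(H)$, so $1/\tau(H)$ is the slope relative to $H$. By taking powers and norms, one sees that $\tau(H)$ does not change if we allow characters of finite order, or if we enlarge $\Gamma$ to a subgroup of $\Or(L)$ which preserves $\D$ and the set of branches of $H$.
\end{remark}

For $z\in\D$ and $Q(v)=m$, write $v=v_++v_-$ with $v_-$ in the plane $z$ and $v_+$ orthogonal to it. We measure the distance from $z$ to $\D_v$ by
\begin{align*}
\rho_v(z)=\sqrt{Q(v_+)/m}\ge 1.
\end{align*}
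Let $G_v\simeq\SO^0(n-1,2)$ be the stabiliser of $v$ in $G$. Put $e_0=v/\sqrt{2m}$ and choose orthogonal vectors $f_1,f_2\in v^\perp$ with $(f_j,f_j)=-1$ and $f_1+if_2\in\D^\bullet$. The corresponding \emph{normal disc} is
\begin{align}
z(w)=(f_1+if_2)+2we_0+w^2(f_1-if_2),\qquad |w|<1.
\label{eq:disc}
\end{align}
It meets $\D_v$ orthogonally at $w=0$.

\begin{lemma}\label{lem:disc}
On the normal disc we have
\begin{align}
(z,\bar z)=-2(1-|w|^2)^2,\qquad (v,z)=2\sqrt{2m}\,w,\qquad \rho_v=\frac{1+|w|^2}{1-|w|^2}.
\label{eq:discformulas}
\end{align}
The part of the disc on which $\rho_v\le 1+t$ has $\omega$-area $t$. Each level set of $\rho_v$ in $\D$ is a single $G_v$-orbit.
\end{lemma}
\noindent\textbf{Proof.}
The first two formulas are immediate, and the third follows from $Q(v_-)=|(v,z)|^2/(z,\bar z)$. The restriction of $\omega$ is $\frac{i}{\pi}(1-|w|^2)^{-2}\dd w\wedge \dd\bar w$, so the disc of radius $|w|$ has area $2|w|^2/(1-|w|^2)=\rho_v-1$.

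The points of \eqref{eq:disc} are the negative planes in the span of $e_0,f_1,f_2$. Any negative plane, together with $v$, spans a space of signature $(1,2)$, and so lies on some normal disc. The group $G_v$ is transitive on the frames $(f_1,f_2)$, and the rotations of the plane $\langle f_1,f_2\rangle$ act on the disc by $w\mapsto e^{i\theta}w$. The last assertion follows. \hfill\qed

\subsection{The Siegel--Weil formula}
Define $Q_1(v)=Q(v)$ and $Q_2(v,v')=\big(Q(v),Q(v'),(v,v')\big)$. Over $\R$ or $\Q_p$, the map $Q_i$ is a submersion on the set of linearly independent $i$-tuples. Normalise Haar measures so that $V/L$, $L_p$, $\R/\Z$ and $\Z_p$ have volume one. We then obtain quotient measures $\sigma_{T,\infty}$ and $\sigma_{T,p}$ on the linearly independent tuples in the fibre $Q_i^{-1}(T)$.

\begin{theorem}[\cite{Si,We}]\label{thm:SW}
Let $i=1$ or $2$, let $T$ be rational, and let $f\ge0$ be a Borel function on $V^i$ which is invariant under a maximal compact subgroup of $\Or(V)$. Then
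\begin{align*}
\int_{\Gamma\backslash G}\sum_{x}f(g^{-1}x)\,\dd\mu(g)=\int f\,\dd\sigma_{T,\infty}\cdot\prod_p\sigma_{T,p}\big(\Prim_p^{\,i}\big),
\end{align*}
where the sum is over the linearly independent $x\in\Prim^i$ with $Q_i(x)=T$.
\end{theorem}
\noindent
This is the rank $i$ part of the $T$th Fourier coefficient of the Siegel--Weil formula of genus $i$, in the convergent range $\dim V>2i+2$. Singular Gram matrices are allowed. The adelic integral reduces to the single quotient $\Gamma\backslash G$ by strong approximation, since each $L_p$ contains $U_p$.


\section{Counting the Branches of a Heegner Divisor}
\label{sec:count}

For a compact interval $I\subset[1,\infty)$ of positive length define the function on $X$
\begin{align*}
N_I(z)=\frac1\epsilon\,\#\{v\in\Orb : \rho_v(z)\in I\}.
\end{align*}
The mean of $N_I$ is governed by genus one and its variance by genus two.

\subsection{The genus two singular series}
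For $v,v'\in v_0+L$ we have $Q(v)\in m+\Z$ and $(v,v')\in 2m+\Z$, and likewise over $\Z_p$. For $j\in\Z$ put $T_j=(m,m,2m+j)$ and define
\begin{align*}
\alpha=\prod_p\sigma_{m,p}(\Prim_p),\qquad \alpha_2(j)=\prod_p\sigma_{T_j,p}\big(\Prim_p^{\,2}\big).
\end{align*}
For $S=(x,y,u)\in(\Q_p/\Z_p)^3$ define the Gauss integral
\begin{align*}
\Gs_p(S)=\int_{\Prim_p^{\,2}}\ee\Big(x\big(Q(v)-m\big)+y\big(Q(v')-m\big)+u\big((v,v')-2m\big)\Big)\dd v\,\dd v'.
\end{align*}
For $S=(x,y,u)\in(\Q/\Z)^3$ with $p$-components $S_p$, let $\Gs(S)=\prod_p\Gs_p(S_p)$ and let $q(S)$ be the order of $S$. There are at most $q^3$ elements of order $q$.

\begin{lemma}\label{lem:series}
We have $|\Gs(S)|\le Cq(S)^{1-a}$ and $c\le\alpha\le C$. Furthermore
\begin{align}
\alpha^2=\sum_{S=(x,y,0)}\Gs(S),\qquad \alpha_2(j)\le\sum_{S=(x,y,u)}\Gs(S)\,\ee(-uj).
\label{eq:series}
\end{align}
\end{lemma}
\noindent\textbf{Proof.}
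Let $S\in(\Q_p/\Z_p)^3$ have order $q$. First consider one hyperbolic plane, with $Q(v_1,v_2)=v_1v_2$. Its contribution to the phase is
\begin{align*}
v_2(xv_1+uv_1')+v_2'(uv_1+yv_1').
\end{align*}
The integral over $U_p\times U_p$ is therefore the measure of the subgroup of those $(v_1,v_1')\in\Z_p^2$ for which both brackets are integral. This is at most $1/q$. The same bound holds for the integral over $p^{s}U_p\times p^{s'}U_p$ with $s,s'\in\{0,1\}$. Indeed, rescaling the variables gives a factor $p^{-2(s+s')}$ and replaces $S$ by an element of order at least $qp^{-2(s+s')}$.

With respect to \eqref{eq:split}, the coset $v_0+L_p$ is the product of $U_p^a$ with a coset of $L_p'$. Its imprimitive vectors form the product of $pU_p^a$ with a subset of that coset. Hence $\Gs_p(S)$ is a signed sum of four integrals, each of modulus at most $q^{-a}$. Since $0\le\Gs_p(0)\le1$ and $\prod_{p\mid q}4\le\frac83q$, the bound on $\Gs(S)$ follows. As $a\ge8$, the series in \eqref{eq:series} converge absolutely.

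The $\Gs_p(S)$ are the Fourier coefficients of the image of Haar measure on $\Prim_p^{\,2}$ under $Q_2-T_0$. This image thus has a continuous density, given by its Fourier series. Let $E$ be a compact open set of linearly independent pairs in $\Prim_p^{\,2}$. The function $T\mapsto\sigma_{T,p}(E)$ is continuous and is the density of a smaller measure, so it is everywhere bounded by the former density. Exhausting by such sets $E$ and multiplying over $p$, we obtain the inequality in \eqref{eq:series}. For $u=0$ the integral $\Gs_p(S)$ is a product of two Fourier coefficients of the continuous function $T\mapsto\sigma_{m+T,p}(\Prim_p)$ on $\Z_p$. This gives the formula for $\alpha^2$, and hence $\alpha\le C$.

Finally, $Q$ takes each value on at least $p^{2a-1}-p^{a-1}$ non-zero vectors of $U_p^a/pU_p^a$. By Hensel's lemma, the primitive vectors of $U_p^a$ of any given norm have density at least $1-p^{-a}$. Integrating over the remaining component we find $\sigma_{m,p}(\Prim_p)\ge1-p^{-a}$, so that $\alpha\ge1/\zeta(8)$. \hfill\qed

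\subsection{The mean}
Fix a point of $\D$ and use the associated Euclidean metric on $V$, for which $L$ has covolume $\sqrt\Delta$. The ball $Q(v_+)\le x$ has volume $(2\pi x)^{n/2}/(n/2)!$ and the disc $-Q(v_-)\le y$ has area $2\pi y$. Hence
\begin{align*}
\sigma_{m,\infty}\{v:\rho_v\le\rho\}=\frac{A_m}{\sqrt\Delta}\,(\rho^n-1),\qquad\mbox{where}\quad A_m=\frac{2\pi(2\pi m)^{n/2}}{(n/2)!}.
\end{align*}

\begin{definition}
The \emph{relative degree} of $H$ is $d=d(H)=\alpha A_m/(\epsilon\sqrt\Delta)$.
\end{definition}
\noindent
The name is justified by Lemma~\ref{lem:volume} below. By Lemma~\ref{lem:series} and Stirling's formula
\begin{align}
d(H)\asymp\frac{1}{\sqrt{n\Delta}}\left(\frac{4\pi e m}{n}\right)^{n/2}.
\label{eq:Stirling}
\end{align}
Theorem~\ref{thm:SW} with $i=1$ now gives

\begin{proposition}\label{prop:mean}
The mean of $N_I$ is $\displaystyle M_I=d(H)\int_I\dd(\rho^n)$.
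\end{proposition}

\subsection{The variance}

\begin{proposition}\label{prop:variance}
Let $I\subset[\rho_0,\infty)$ with $\rho_0\ge 1$, and let $r$ be an integer with $2\le r\le\min(9,a-6)$. Then
\begin{align}
\int_X\left(\frac{N_I}{M_I}-1\right)^2\dd\mu\le\frac1{M_I}+C\left(\frac{\sqrt n}{m\rho_0^2}\right)^r.
\label{eq:variance}
\end{align}
\end{proposition}
\noindent\textbf{Proof.}
Expand $N_I^2$ as a sum over pairs $v,v'\in\Orb$. The linearly dependent pairs have $v'=\pm v$ and contribute $N_I$. Theorem~\ref{thm:SW} with $i=2$ applies to the other pairs, so that
\begin{align}
\int_XN_I^2\,\dd\mu=M_I+\frac1{\epsilon^2}\sum_{j\in\Z}\alpha_2(j)\,W(2m+j).
\label{eq:second}
\end{align}
Here $W$ is the density of the inner product $(v,v')$ when $v$ and $v'$ are distributed independently according to $\sigma_{m,\infty}$ restricted to $\rho_v\in I$. It has compact support, and its Fourier transform $\widehat W(\xi)=\int W(x)\ee(-\xi x)\,\dd x$ satisfies
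\begin{align}
\widehat W(0)=(\epsilon M_I/\alpha)^2.
\label{eq:W0}
\end{align}

We first bound $\widehat W$. Fix $v_-$ and $v'_-$. This also fixes the lengths of $v_+$ and $v'_+$, whose directions are independent and uniform in $\R^n$. Thus
\begin{align*}
(v,v')=(v_-,v_-')+Ry,\qquad R=2m\rho_v\rho_{v'}\ge2m\rho_0^2,
\end{align*}
where $y\in[-1,1]$ has probability density $b(y)$ proportional to $(1-y^2)^{(n-3)/2}$. The $r$th derivative of $b$ is a sum of terms
\begin{align*}
O(n^s)\,y^{2s-r}(1-y^2)^{-s}\,b(y),\qquad r/2\le s\le r.
\end{align*}
Since $r\le n/2-6$, the first $r$ derivatives vanish at $y=\pm1$. The beta integral shows that each term has $L^1$ norm $O(n^{s}n^{-(2s-r)/2})=O(n^{r/2})$. Integrating by parts $r$ times, and then integrating over $v_-$ and $v'_-$, we find
\begin{align}
|\widehat W(\xi)|\le C\,\widehat W(0)\,\delta\,|\xi|^{-r},\qquad\mbox{where}\quad \delta=\left(\frac{\sqrt n}{m\rho_0^2}\right)^r.
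\label{eq:Wdecay}
\end{align}

The function $W$ is continuous and non-negative. Hence \eqref{eq:series} and Poisson summation give
\begin{align*}
\sum_{j\in\Z}\alpha_2(j)W(2m+j)\le\sum_{S=(x,y,u)}\Gs(S)\sum_{\xi\in u+\Z}\ee(2m\xi)\,\widehat W(\xi).
\end{align*}
The value $\xi=0$ occurs only for $u=0$. By \eqref{eq:series} and \eqref{eq:W0} these terms add up to $\alpha^2\widehat W(0)=\epsilon^2M_I^2$. Every other $\xi$ is a non-zero multiple of $1/q(S)$. By \eqref{eq:Wdecay} and Lemma~\ref{lem:series} the remaining terms are bounded in total by
\begin{align*}
C\,\widehat W(0)\,\delta\sum_{q\ge1}q^3\,q^{1-a}\,q^r\le C\delta M_I^2,
\end{align*}
because $r\le a-6$. Substituting in \eqref{eq:second} we obtain \eqref{eq:variance}. \hfill\qed


\section{The Dimension Count and the B\'ezout Bound}
\label{sec:dimension}

The arguments of this section are standard, cf.\ \cite{Ta,GHS1,Ma}. We include them in order to have the constants in our normalisation.

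\subsection{Volumes}
Let $\Gamma'$ be the kernel of the action of $\Gamma$ on $L^\vee/3L^\vee$. It is neat, and it does not send any $v\in\Orb$ to $-v$. Choose representatives $\D_{v_1},\D_{v_2},\ldots$ for the finitely many $\Gamma'$-orbits of branches of $H$ and put
\begin{align*}
X'=\Gamma'\backslash\D,\qquad X_i=\Gamma'_{v_i}\backslash\D_{v_i},\qquad \vol X'=\int_{X'}\omega^n,\qquad\vol X_i=\int_{X_i}\omega^{n-1}.
\end{align*}
The $X_i$ map birationally onto distinct divisors in $X'$. The bundle $\lambda$ is ample on the Baily--Borel compactifications of $X'$ and $X_i$, and its degrees are the above volumes \cite{Mu}. By the Koecher principle, the spaces $\mathcal M_k$ of modular forms of weight $k$ therefore satisfy
\begin{align}
\dim\mathcal M_k(\Gamma')\sim\frac{k^n}{n!}\vol X',\qquad\dim\mathcal M_k(\Gamma'_{v_i})\sim\frac{k^{n-1}}{(n-1)!}\vol X_i,
\label{eq:dims}
\end{align}
as $k\to\infty$.

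\begin{lemma}\label{lem:volume}
$\sum_i\vol X_i=d(H)\vol X'$.
\end{lemma}
\noindent\textbf{Proof.}
Unfold the integral of $N_{[1,1+t]}\,\omega^n$ over $X'$. By Proposition~\ref{prop:mean}, the tubes $\Gamma'_{v_i}\backslash\{\rho_{v_i}\le1+t\}$ have total volume $d(H)((1+t)^n-1)\vol X'$. By Lemma~\ref{lem:disc}, the $i$th tube is a homogeneous bundle over $X_i$ of normal discs of area $t$. Its volume is thus asymptotic to $nt\vol X_i$ as $t\to0$, and the result follows in this limit. \hfill\qed

\medskip
Intersecting the divisor of a modular form with $\lambda^{n-1}$ on the Baily--Borel compactification of $X'$, we find $\ord_HF\cdot\sum_i\vol X_i\le k\vol X'$. Thus we have

\begin{proposition}\label{prop:Bezout}
$d(H)\,\tau(H)\le1$.
\end{proposition}

\subsection{Taylor coefficients}

\begin{proposition}\label{prop:lower}
$d(H)\big((1+\tau(H))^n-1\big)\ge1$.
\end{proposition}
\noindent\textbf{Proof.}
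Let $t>0$ satisfy $d(H)((1+t)^n-1)<1$. Suppose that $F\in\mathcal M_k(\Gamma')$ vanishes to order at least $j$ along $\D_{v_i}$. The restriction of $F(z)/(v_i,z)^j$ to the cone over $\D_{v_i}$ lies in $\mathcal M_{k+j}(\Gamma'_{v_i})$, and it is zero exactly when the order exceeds $j$. By \eqref{eq:dims} and Lemma~\ref{lem:volume}, the forms which vanish to order at least $tk$ along every branch of $H$ have codimension at most
\begin{align*}
\sum_i\sum_{0\le j<tk}\dim\mathcal M_{k+j}(\Gamma'_{v_i})\sim d(H)\big((1+t)^n-1\big)\frac{k^n}{n!}\vol X'.
\end{align*}
Hence there is a non-zero such form for large $k$. The product of its translates under $\Gamma/\Gamma'$ shows that $\tau(H)\ge t$. \hfill\qed


\section{Means of the Petersson Norm}
\label{sec:means}

In this section $F$ is a non-zero cusp form of weight $k$ with $\ord_HF=tk$. For $\eta>0$ we consider the bounded continuous function on $X$
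\begin{align*}
\phi=\|F\|^{\eta/k}.
\end{align*}
We fix a normal disc $z(w)$ for $v=v_0$.

\subsection{Monotonicity of shell averages}
Let $\dd g$ be the invariant probability measure on $\Gamma_v\backslash G_v$. By Lemma~\ref{lem:disc}, the \emph{shell average}
\begin{align*}
\Phi(\rho)=\int_{\Gamma_v\backslash G_v}\phi(gz)\,\dd g
\end{align*}
depends only on $\rho=\rho_v(z)$. Unfolding the sum over $\Orb=\Gamma v$ and integrating first over $\Gamma_v\backslash G_v$, we see that $\int_X\phi N_I\,\dd\mu$ is the integral of $\Phi$ over $I$ against a measure which does not depend on $\phi$. This measure is identified by replacing $\phi$ with $1$ and using Proposition~\ref{prop:mean}. Thus
\begin{align}
\int_X\phi\,\frac{N_I}{M_I}\,\dd\mu=\frac{\int_I\Phi(\rho)\,\dd(\rho^n)}{\int_I\dd(\rho^n)}.
\label{eq:unfold}
\end{align}

For $\rho>1$ and $|w|^2=(\rho-1)/(\rho+1)$ put
\begin{align*}
\psi(\rho)=|w|^t(1-|w|^2)=\left(\frac{\rho-1}{\rho+1}\right)^{t/2}\frac2{\rho+1},
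\end{align*}
so that
\begin{align}
\frac{\psi'(\rho)}{\psi(\rho)}=\frac{1+t-\rho}{\rho^2-1}.
\label{eq:psi}
\end{align}

\begin{lemma}\label{lem:monotone}
$\Phi(\rho)/\psi(\rho)^\eta$ is non-decreasing for $\rho>1$.
\end{lemma}
\noindent\textbf{Proof.}
For $g\in G_v$ the function $F_g(w)=w^{-tk}F(gz(w))$ is holomorphic in the unit disc, and
\begin{align*}
\phi(gz(w))=2^{\eta/2}\,\psi(\rho)^\eta\,|F_g(w)|^{\eta/k},
\end{align*}
by \eqref{eq:discformulas}. The last factor is subharmonic, so its mean over a circle centred at $0$ is a non-decreasing function of the radius. Now integrate over $g$. \hfill\qed

\subsection{A uniform reverse H\"older inequality}
In order to use Proposition~\ref{prop:variance}, we must know that $\phi$ is not concentrated on a small set.

\begin{proposition}\label{prop:Holder}
There are absolute constants $\eta>0$ and $C_0$ such that
\begin{align*}
\left(\int_X\phi^2\,\dd\mu\right)^{1/2}\le C_0\int_X\phi\,\dd\mu.
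\end{align*}
\end{proposition}
\noindent\textbf{Proof.}
Regard $\phi$ as the function $g\mapsto\phi(gz(0))$ on $\Gamma\backslash G$, and let $\pi$ be the right regular representation on $L^2(\Gamma\backslash G)$. Let $K_\theta$ be the rotation of $\langle f_1,f_2\rangle$ which acts on the normal disc by $w\mapsto e^{i\theta}w$. For $0\le w\le\frac12$ let $B_w$ be the hyperbolic rotation of $\langle e_0,f_1\rangle$ which takes the point $z(0)$ of $\D$ to $z(w)$. The mean value inequality for the subharmonic function $|F(gz(\cdot))|^{\eta/k}$ gives
\begin{align*}
\phi(g)\le(1-w^2)^{-\eta}\,\frac1{2\pi}\int_0^{2\pi}\phi(gK_\theta B_w)\,\dd\theta,
\end{align*}
for all $g\in G$. Multiply by $\phi(g)=\phi(gK_\theta)$ and integrate over $g$ to obtain
\begin{align}
\|\phi\|_2^2\le2^\eta\,\langle\pi(B_w)\phi,\phi\rangle,\qquad0\le w\le\tfrac12.
\label{eq:almostinv}
\end{align}

Extend $e_0,f_1,f_2$ to an orthogonal basis of a subspace of signature $(3,2)$. Let $G_0\simeq\SO^0(3,2)$ be the corresponding subgroup of $G$, with maximal compact subgroup $K_0=\SO(3)\times\SO(2)$ fixing the point $z(0)$. The Lie algebra of $K_0$ is a maximal subalgebra, so the compact set $\Sigma=K_0\cup\{B_w:0\le w\le\frac12\}$ generates $G_0$. The group $G_0$ has Kazhdan's property (T), and any compact generating set is a Kazhdan set \cite{BHV}. That is, there is $0<\varepsilon\le1$ with the following property. For each vector $\xi$ in a unitary representation of $G_0$ without non-zero invariant vectors, some element of $\Sigma$ moves $\xi$ by at least $\varepsilon\|\xi\|$. The pair $(G_0,\Sigma)$ does not depend on $L$ or $n$, so $\varepsilon$ is absolute.

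By Moore's ergodicity theorem \cite{Mo}, the only $G_0$-invariant functions in $L^2(\Gamma\backslash G)$ are the constants. We may therefore take $\xi=\phi-\int\phi\,\dd\mu$. This vector is real and is fixed by $K_0$, so for some $w\in[0,\frac12]$
\begin{align*}
\langle\pi(B_w)\xi,\xi\rangle\le\beta\|\xi\|_2^2\le\beta\|\phi\|_2^2,\qquad\beta=1-\varepsilon^2/2.
\end{align*}
Then \eqref{eq:almostinv} implies
\begin{align*}
(1-2^\eta\beta)\,\|\phi\|_2^2\le2^\eta\left(\int_X\phi\,\dd\mu\right)^2,
\end{align*}
and it suffices to choose $\eta$ with $2^\eta\beta<1$. \hfill\qed


\section{The Maximal Vanishing Order}
\label{sec:main}

\subsection{Sharpness of the dimension count}
We can now prove our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $L$ be an even lattice of signature $(n,2)$ whose discriminant group can be generated by $\ell$ elements, where $n\ge2\ell+16$. Then every irreducible Heegner divisor $H$ satisfies
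\begin{align*}
1\le d(H)\Big((1+\tau(H))^n-1\Big)\le Cn^4.
\end{align*}
\end{theorem}
\noindent\textbf{Proof.}
The first inequality is Proposition~\ref{prop:lower}. For the second, let $F\neq0$ have weight $k$ and $\ord_HF=tk$. We must show that $d((1+t)^n-1)\le Cn^4$. Replacing $F$ by the product of a large power of $F$ with a fixed cusp form changes $t$ by an arbitrarily small amount. We may thus assume that $F$ is a cusp form.

If $t<4/n$ then Proposition~\ref{prop:Bezout} gives
\begin{align*}
d\big((1+t)^n-1\big)\le d\,t\,n(1+t)^{n-1}\le e^4n.
\end{align*}
Suppose that $t\ge4/n$, and put $s=1+t$ and $Y=d\,s^n$. We show that $Y\le Cn^4$, and we may assume that $Y\ge1$. Consider the intervals
\begin{align*}
I_1=\left[s\left(1-\tfrac3n\right),\,s\left(1-\tfrac2n\right)\right],\qquad I_2=\left[s\left(1-\tfrac1n\right),\,s\right].
\end{align*}
They lie in $(1,s]$ since $n\ge16$. Let $\sigma$ be the larger of the two norms $\|N_{I_i}/M_{I_i}-1\|_2$.

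We first bound $\sigma$ from below. Take $\eta$ as in Proposition~\ref{prop:Holder}, let $E=\int_X\phi\,\dd\mu>0$, and let $\Phi_i$ be the value of \eqref{eq:unfold} for $I=I_i$. The Cauchy--Schwarz inequality and Proposition~\ref{prop:Holder} give
\begin{align}
|\Phi_i-E|\le C_0\,\sigma E,\qquad i=1,2.
\label{eq:equi}
\end{align}
By \eqref{eq:psi}, $\psi$ is increasing on $(1,s]$. On the gap between $I_1$ and $I_2$, which has length $s/n$, we have $\psi'/\psi\ge1/(ns)$. Hence $\psi(\rho_2)\ge e^{1/n^2}\psi(\rho_1)$ for all $\rho_1\in I_1$ and $\rho_2\in I_2$. Lemma~\ref{lem:monotone} then implies $\Phi_2\ge e^{\eta/n^2}\Phi_1$. Comparing with \eqref{eq:equi} we find
\begin{align*}
1+C_0\sigma\ge\left(1+\frac\eta{n^2}\right)(1-C_0\sigma).
\end{align*}
Thus either $C_0\sigma\ge\frac12$ or $C_0\sigma\ge\eta/(4n^2)$. In both cases
\begin{align}
\sigma^2\ge c\,n^{-4}.
\label{eq:sigmalow}
\end{align}

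We next bound $\sigma$ from above. Proposition~\ref{prop:mean} gives $M_{I_i}\ge(1-3/n)^{n-1}Y\ge cY$. From \eqref{eq:Stirling} we have $Y\le C(4\pi ems^2/n)^{n/2}$, so that $\rho_0=s(1-3/n)$ satisfies $m\rho_0^2\ge c\,nY^{2/n}$. Proposition~\ref{prop:variance} and \eqref{eq:sigmalow} therefore imply
\begin{align}
c\,n^{-4}\le\frac CY+\frac{C}{n^{r/2}\,Y^{2r/n}},\qquad2\le r\le\min(9,a-6).
\label{eq:final}
\end{align}
For $n\ge44$ we may take $r=9$ by \eqref{eq:split}. Since $Y\ge1$, there is an absolute $n_0\ge44$ such that, for $n\ge n_0$, the last term of \eqref{eq:final} is at most half of the left-hand side. Then $Y\le Cn^4$. For each of the finitely many $n<n_0$ we take $r=2$. The right-hand side of \eqref{eq:final} tends to zero as $Y\to\infty$, so $Y$ is bounded by an absolute constant. \hfill\qed

\subsection{Large dimension}
Theorem~\ref{thm:main} implies
\begin{align*}
\max(1,d^{-1})\le(1+\tau(H))^n\le(1+Cn^4)\max(1,d^{-1}).
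\end{align*}
Taking $n$th roots and using \eqref{eq:Stirling} we obtain

\begin{corollary}\label{cor:largen}
Uniformly for all $L$ satisfying \eqref{eq:hyp} and all $H$, as $n\to\infty$
\begin{align*}
1+\tau(H)=\left(1+O\Big(\frac{\log n}n\Big)\right)\max\left(1,\ \Delta^{1/(2n)}\sqrt{\frac n{4\pi em}}\,\right).
\end{align*}
In particular, the divisor $H_1$ defined by the roots of the even unimodular lattice of signature $(n,2)$, where $n\equiv2\bmod8$, has
\begin{align}
\tau(H_1)=\sqrt{\frac n{4\pi e}}-1+O\Big(\frac{\log n}{\sqrt n}\Big).
\label{eq:roots}
\end{align}
\end{corollary}

\subsection{Large discriminant}
For fixed $n$, Theorem~\ref{thm:main} shows that $\tau(H)\asymp d^{-1/n}$ when $d\le1$ and that $\tau(H)\asymp d^{-1}$ when $d\ge1$, with constants depending only on $n$. The moduli space of quasi-polarised K3 surfaces of degree $2h$ corresponds, up to the sign of the form, to
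\begin{align*}
L=U^2\oplus E_8^2\oplus\langle2h\rangle,\qquad n=19,\quad\ell=1,\quad\Delta=2h.
\end{align*}
This lattice satisfies \eqref{eq:hyp}, and \eqref{eq:Stirling} gives $d(H)\asymp m^{19/2}h^{-1/2}$. Hence we have

\begin{corollary}\label{cor:K3}
For K3 surfaces of degree $2h$, every irreducible Heegner divisor satisfies
\begin{align*}
\tau(H)\asymp
\begin{cases}
h^{1/38}\,m^{-1/2}, & m\le h^{1/19},\\
h^{1/2}\,m^{-19/2}, & m\ge h^{1/19}.
\end{cases}
\end{align*}
In particular, the slope relative to the nodal divisor defined by a root of $E_8$ has order of magnitude exactly $h^{-1/38}$.
\end{corollary}


\section{Comparison with Borcherds Products}
\label{sec:Borcherds}

The main explicit source of modular forms vanishing on Heegner divisors is the product construction of Borcherds \cite{Bo}. In this section $L$ is even unimodular, so that $\kappa=n/2+1\equiv2\bmod4$. For each integer $m\ge1$ there is one irreducible Heegner divisor $H_m$ of norm $m$. We use the following converse theorem of Bruinier.

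\begin{theorem}[{\cite[Theorem~5.12]{Br}}]\label{thm:converse}
Let $F$ be a modular form of weight $k$ whose divisor is a finite sum $\sum_m\nu_mH_m$. Then $F$ is a constant multiple of the Borcherds product of a weakly holomorphic modular form $f=\sum_m f_m\,q^m$ of weight $2-\kappa$ for $\mathrm{SL}(2,\Z)$. In particular
\begin{align}
2k=f_0,\qquad\nu_m=\sum_{j\ge1}f_{-mj^2}.
\label{eq:input}
\end{align}
\end{theorem}

\subsection{A bound for Borcherds products}
Define the normalised Bessel function
\begin{align*}
\Jn(x)=(n/2)!\,(2/x)^{n/2}J_{n/2}(x),\qquad\Jn(0)=1,
\end{align*}
for which $|\Jn(x)|\le1$ on $\R$. We have $\Jn(x)=\prod_i(1-x^2/x_i^2)$, where the positive zeros $x_i$ all exceed $n/2$ and satisfy $\sum_ix_i^{-2}=1/(4\kappa)$ \cite{Wa}. Using this product for $x\le n/2$, and $|J_{n/2}|\le1$ together with Stirling's formula for $x\ge n/2$, we find
\begin{align}
\Jn(x)\le e^{-x^2/(4\kappa)}+O(e^{-cn}),\qquad x\ge0.
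\label{eq:Bessel}
\end{align}

\begin{theorem}\label{thm:Borcherds}
For all sufficiently large $n\equiv2\bmod8$, every modular form $F$ of weight $k>0$ whose divisor is supported on Heegner divisors satisfies $\ord_{H_1}F<k/5$.
\end{theorem}
\noindent\textbf{Proof.}
For $r\ge0$ the Poincar\'e series of weight $\kappa$ and index $r$ has the expansion \cite{Iw}
\begin{align*}
P_r=q^r-\sum_{m\ge1}A_m\,q^m\sum_{l\ge1}\frac{\mathrm{Kl}(r,m;l)}{l^{\kappa}}\,\Jn\Big(\frac{4\pi\sqrt{rm}}l\Big),
\end{align*}
where $\mathrm{Kl}$ is the Kloosterman sum and $P_0$ is the Eisenstein series. The terms with $l\ge2$ contribute $O(e^{-cn})$ to the inner sum. The form $fP_r$ has weight $2$, so its constant term vanishes. Hence
\begin{align}
f_{-r}=\sum_{m\ge1}f_{-m}A_m\Big(\Jn(4\pi\sqrt{rm})+O(e^{-cn})\Big).
\label{eq:pairing}
\end{align}

We have $\nu_m\ge0$ for all $m$. Put $Z=\sum_m\nu_mA_m$. M\"obius inversion of \eqref{eq:input} gives $|f_{-m}-\nu_m|\le\sum_{j\ge2}\nu_{mj^2}$. Since $A_m=j^{-n}A_{mj^2}$, it follows that
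\begin{align}
\sum_{m\ge1}|f_{-m}-\nu_m|A_m=O(e^{-cn}Z).
\label{eq:Mobius}
\end{align}
Thus \eqref{eq:pairing} with $r=0$ shows that $Z=2k(1+O(e^{-cn}))$, and for general $r$ it becomes
\begin{align}
f_{-r}=\sum_{m\ge1}\nu_mA_m\,\Jn(4\pi\sqrt{rm})+O(e^{-cn}k).
\label{eq:fr}
\end{align}
In particular $f_{-r}=O(k)$. From \eqref{eq:Mobius} we also have $f_{-r}=O(k/A_r)$, so that $\sum_{r>n}|f_{-r}|=O(e^{-cn}k)$ by Stirling's formula. These two bounds and \eqref{eq:input} imply $\nu_m=O(k\sqrt n)$ for every $m$.

Fix $0<\theta<1/(4\pi e)$. For $m\le\theta n$ we have $A_m=O((4\pi e\theta)^{n/2})$, so $k^{-1}\sum_{m\le\theta n}\nu_mA_m$ is exponentially small in $n$. Summing \eqref{eq:fr} over $r=j^2\le n$ and applying \eqref{eq:Bessel} to the terms with $m>\theta n$, we obtain
\begin{align*}
\frac{\nu_1}k\le2\sum_{j\ge1}e^{-4\pi^2j^2\theta n/\kappa}+o(1),
\end{align*}
as $n\to\infty$, uniformly in $F$. If we let $n\to\infty$ and then $\theta\to1/(4\pi e)$, the right-hand side tends to
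\begin{align*}
2\sum_{j\ge1}e^{-2\pi j^2/e}=0.198\ldots<\frac15.
\end{align*}
This proves the theorem. \hfill\qed

\begin{remark}
Bruinier and M\"oller proved that the irreducible Heegner divisors generate a rational polyhedral cone \cite{BM}. The question of comparing this cone with the effective cone goes back to Peterson \cite{Pe}, see also \cite{BBFW}. For unimodular $L$ and large $n$, \eqref{eq:roots} and Theorem~\ref{thm:Borcherds} measure the difference. The ray $\lambda-tH_1$ leaves the Heegner cone by $t=1/5$, but it stays in the effective cone until $t=\sqrt{n/(4\pi e)}-1+o(1)$.
\end{remark}

\subsection{Questions}
Our results are asymptotic, and they leave the following points open.
\begin{enumerate}[(i)]
\item
What is the true size of the middle term in Theorem~\ref{thm:main}? We have no reason to think that the exponent $4$ is optimal. The answer would give the next term in \eqref{eq:roots}.
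\item
Does $\tau(H)/h^{1/38}$ have a limit as $h\to\infty$ for the nodal divisor of Corollary~\ref{cor:K3}, at least along the primes $h$ for which the local densities converge?
\item
What is the optimal asymptotic constant in Theorem~\ref{thm:Borcherds}?
\end{enumerate}


\end{document}
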